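# The fixed-density profiles of all semi-induced stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_{a,b}$ be the star with $a$ red and $b$ blue edges. For all $a,b\ge1$ and every edge density, we determine the asymptotic maximum and minimum number of semi-induced copies of $S_{a,b}$. Previously this was known for $a+b\le3$, the case $S_{2,1}$ having been completed by Deng and Hou. The upper profile answers a question of Balogh, Lidický, Mubayi, Pfender and Volec affirmatively. For $a,b\ge2$, the lower profile needs a new construction at every density in $(0,1)$. Both results follow from a structure theorem for maximizers of non-convex functions of the degrees.

## 1. Introduction

Regard the edges of an $n$-vertex graph $G$ as red and its non-edges as blue. The number of labelled semi-induced copies of $S_{a,b}$ in $G$ is
$$N(S_{a,b},G)=\sum_{v}(d(v))_a\,(n-1-d(v))_b,$$
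where $(x)_k$ is the falling factorial. The *upper profile* $I(S_{a,b},\beta)$ and the *lower profile* $i(S_{a,b},\beta)$ are the largest and smallest limits of $N(S_{a,b},G_n)/n^{a+b+1}$ over sequences whose edge density tends to $\beta$.

### 1.1 Previous results

Semi-inducibility was introduced by Basit, Granet, Horsley, Kündgen and Staden [4]. The following was known for stars.

- For monochromatic stars, the maximum is attained by a quasi-clique or a quasi-star. This is due to Ahlswede and Katona [1] for two leaves, to Kenyon, Radin, Ren and Sadun [7] for at most 30 leaves, and to Reiher and Wagner [9] in general; see also Cairncross and Mubayi [5]. The case $S_{1,1}$ reduces to the two-leaf case.
- Balogh, Lidický, Mubayi, Pfender and Volec [3] determined $I(S_{2,1},\beta)$ for $\beta\ge1/4$.
- Deng and Hou [6] determined $I(S_{2,1},\beta)$ and $i(S_{2,1},\beta)$ for all $\beta$.

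Let $\mathcal S$ be the class of graphs obtained from a regular graph by adding universal and then isolated vertices, or isolated and then universal vertices. Question 3 of [3] asks whether $I(S_{a,b},\beta)$ is attained in $\mathcal S$ for all $a,b\ge1$ and all $\beta$. The same paper suggests that the minimum for a red-blue tree might be attained by an asymptotically regular graph completely joined to an independent set.

To our knowledge, neither profile was known on all of $[0,1]$ for any star with $a,b\ge1$ and $a+b\ge4$. We determine both profiles for all of these stars.

### 1.2 Notation

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. It has degree function $d_W(x)=\int W(x,y)\,dy$ and density $\int d_W$. A *degree of $W$* is a value taken by $d_W$ on a set of positive measure. For continuous $\phi$, put
$$F_\phi(W)=\int_0^1\phi(d_W(x))\,dx,\qquad \phi[s,t]=\frac{\phi(t)-\phi(s)}{t-s}.$$

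We use three standard facts [8]: the space of graphons is compact in the cut distance, homomorphism densities are continuous on it, and every graphon is a limit of graphs. The functional $F_\phi$ is a uniform limit of linear combinations of star densities, so it attains its extrema at each density. In particular, $I(S_{a,b},\beta)$ and $i(S_{a,b},\beta)$ are the maximum and minimum of $F_f$ at density $\beta$, where
$$f(t)=f_{a,b}(t)=t^a(1-t)^b .$$
Both profiles vanish at $\beta=0$ and $\beta=1$. Replacing $W$ by $1-W$ exchanges $(a,b,\beta)$ with $(b,a,1-\beta)$.

Let $0\le h\le z\le1$ and $0\le\rho\le1$. A graphon has **type $T(h,z,\rho)$** if there is a partition $A,B,C$ of $[0,1]$, with measures $h,\ z-h,\ 1-z$, such that, up to null sets:

- $W=1$ on $(A\cup B)^2$, and $W=0$ on $(B\cup C)\times C$;
- $W$ is biregular of density $\rho$ on $A\times C$, meaning that all row and column averages of this block equal $\rho$.

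The degrees on $A,B,C$ are then $z+\rho(1-z)$, $z$ and $\rho h$. The density is $z^2+2\rho h(1-z)$.

The graphon $\Sigma(x,y)$ consists of a clique of measure $y$ completely joined to an independent set of measure $x$, with all other vertices isolated. These graphons are the complements of those of type $T(h,z,1)$. A *quasi-clique* is a graphon $\Sigma(0,y)$, and a *quasi-star* is the complement of a quasi-clique.

### 1.3 New results

Put
$$t_0=\frac{a-1}{a+b-1},\qquad t_1=\frac{a}{a+b-1},\qquad p_\pm=\frac1{a+b}\left(a\pm\sqrt{\frac{ab}{a+b-1}}\right),$$
$$U_{a,b}(\beta)=\max\{xf(y)+yf(x+y):\ x,y\ge0,\ x+y\le1,\ y^2+2xy=\beta\}.$$

**Theorem 1 (upper profile).** *For all integers $a,b\ge1$,*
$$I(S_{a,b},\beta)=\begin{cases}
U_{a,b}(\beta),&0\le\beta\le t_0^2,\\
\beta f(t_0)/t_0,&t_0^2\le\beta\le t_0,\\
f(\beta),&t_0\le\beta\le t_1,\\
(1-\beta)f(t_1)/(1-t_1),&t_1\le\beta\le1-(1-t_1)^2,\\
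U_{b,a}(1-\beta),&1-(1-t_1)^2\le\beta\le1.
\end{cases}$$
*The first two lines are omitted if $a=1$, and the last two if $b=1$. If $a\ge2$, then in addition:*

*(a) For $0<\beta<t_0^2$, every maximizer has the form $\Sigma(x,y)$.*

*(b) There is $\beta_*\in(0,t_0^2)$ such that, for $0<\beta\le t_0^2$, the quasi-clique is a maximizer if and only if $\beta\ge\beta_*$.*

Every branch is attained in $\mathcal S$, so Question 3 of [3] has an affirmative answer. The three middle lines follow from Jensen's inequality; the main content is in the outer two.

For $0<\beta<1$, let $J_\beta=[1-\sqrt{1-\beta},\sqrt\beta]$, and for $z\in J_\beta$ put $e=(\beta-z^2)/2$. Let $\check f_z$ be the greatest convex minorant of $f$ on $[z,1]$. Define
$$L_{a,b}(\beta)=\min_{z\in J_\beta}\left\{z\,\check f_z\!\left(z+\frac ez\right)+(1-z)\,f\!\left(\frac e{1-z}\right)\right\}.$$

**Theorem 2 (lower profile).** *For all integers $a,b\ge1$ and $0<\beta<1$,*
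$$i(S_{a,b},\beta)=\min\{L_{a,b}(\beta),\,L_{b,a}(1-\beta)\}.$$
*For every minimizer $W$, either $W$ or $1-W$ has type $T(h,z,\rho)$ with $0<h\le z<1$ and $0<\rho\le1$. In addition:*

*(a) If $\beta\le p_-^2$ or $1-\beta\le(1-p_+)^2$, then $h=z$.*

*(b) If $a\ge2$ and $b=1$, then $W$ itself has type $T(h,z,1)$, and*
$$i(S_{a,1},\beta)=\min_{z\in J_\beta}\{(z-h)f(z)+(1-z)f(h)\},\qquad h=\frac e{1-z}.$$
*The quasi-clique is never a minimizer. There is $\gamma_a\in(0,1)$ such that the quasi-star is a minimizer if and only if $\beta\le\gamma_a$.*

*(c) If $a,b\ge2$, then $0<\rho<1$.*

*(d) If $a=b=2$ and $\beta=1/2$, then $h<z$.*

For $(a,b)=(2,1)$, Theorems 1 and 2(b) give the two profiles of Deng and Hou. Part (c) shows that the behaviour changes once $a,b\ge2$. At no density in $(0,1)$ is the minimum then attained by threshold graphs, by graphs in $\mathcal S$, or by the graphs suggested in [3].

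Both theorems come from a general result. Call $\phi\in C^1[0,1]$ **admissible with interval $(p,q)$**, where $0\le p<q\le1$, if:

- $\phi'$ is strictly decreasing on each of $[0,p]$ and $[q,1]$, either of which may be a single point;
- on $(p,q)$, the function $\phi$ is $C^2$ and $\phi''$ is positive and log-concave.

Let $\hat\phi$ be the least concave majorant of $\phi$ on $[0,1]$. Jensen's inequality gives $F_\phi(W)\le\hat\phi(\beta)$ at density $\beta$.

**Theorem 3 (structure).** *Let $\phi$ be admissible with interval $(p,q)$, and let $W$ maximize $F_\phi$ at density $\beta\in(0,1)$. Suppose that $F_\phi(W)<\hat\phi(\beta)$. Then $W$ or $1-W$ has type $T(h,z,\rho)$ with $0<h\le z<1$ and $0<\rho\le1$. Moreover:*

*(i) Any two degrees $s<t$ of $W$ satisfy $\phi'(s)\le\phi[s,t]\le\phi'(t)$.*

*(ii) If $\rho<1$, the smallest degree of $W$ is less than $p$ and the largest is greater than $q$.*

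*(iii) If $h<z$, the middle degree of $W$ lies in $(p,q)$.*

By Theorem 2(c,d), three classes and a fractional block can be needed at the same time. Theorem 3 covers every maximizer, so compactness also gives stability: asymptotically extremal graph sequences approach the stated graphons in cut distance.

**Relation to earlier methods.** Reducing to a staircase and then taking a second variation is the strategy of [6, 9]; it is used for a different objective in [2]. Step 2 below is a continuous version of a convexity argument in [6]. The upper constructions appear in [3], and type $T(h,z,1)$ appears in [6]. The main new ingredients are the treatment of the fractional block and Lemma 4. That lemma replaces the polynomial calculations of [6], and plays a role like that of conditions (C1) and (C2) in [9].

## 2. An inequality from log-concavity

**Lemma 4.** *Let $\phi$ be admissible with interval $(p,q)$. Let $p<s<t<q$ and $0\le u<s$, and put*
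$$D=s-u,\quad \Delta=t-s,\quad P=\phi'(t)-\phi[s,t],\quad Q=\phi[s,t]-\phi'(s).$$
*If $P\le\phi'(s)-\phi[u,s]$, then*
$$2P\le D\left(\phi''(s)+\frac Q\Delta\right).$$

*Proof.* Scale $\phi$ so that $\phi''(s)=1$, and put $w(y)=\phi''(s+y)$. Then
$$\Delta P=\int_0^\Delta y\,w(y)\,dy>0,\qquad \Delta Q=\int_0^\Delta(\Delta-y)\,w(y)\,dy>0.\tag{1}$$
Let $-\alpha$ be the slope of a supporting line of the concave function $\log w$ at $0$. Then $m(y)=w(y)e^{\alpha y}$ is at most $1$ whenever $s+y\in(p,q)$, and is nonincreasing for $y\ge0$.

For $0\le y\le D$ we therefore have $\phi'(s)-\phi'(s-y)\le\int_0^ye^{\alpha\xi}\,d\xi$. This also holds when $s-y<p$, because $\phi'$ decreases on $[0,p]$. Averaging over $y\in[0,D]$ and using the hypothesis gives
$$P\le\frac1D\int_0^D(D-\xi)e^{\alpha\xi}\,d\xi=D\sum_{j\ge0}\frac{(\alpha D)^j}{(j+2)!}.\tag{2}$$
If $\alpha\le0$, then $2P\le D$ and we are done.

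Assume $\alpha>0$. Then $2P(1-\alpha D/3)\le D$. This is trivial if $\alpha D\ge3$, and otherwise follows from (2) and $(j+2)!\ge2\cdot3^j$. Hence
$$2P\le D\left(1+\tfrac23\alpha P\right),$$
and it remains to prove $Q/\Delta\ge\frac23\alpha P$.

By (1), this is the inequality $\int_0^\Delta\ell(y)w(y)\,dy\ge0$, where $\ell(y)=\Delta-y-\frac23\alpha\Delta y$. The function $\ell$ changes sign once, from positive to negative, at some $y_0\in(0,\Delta)$. Since $m$ is positive and nonincreasing on $[0,\Delta]$,
$$\int_0^\Delta\ell(y)w(y)\,dy\ge m(y_0)\int_0^\Delta\ell(y)e^{-\alpha y}\,dy .$$
Finally, with $\gamma=\alpha\Delta$,
$$3\alpha^2e^\gamma\int_0^\Delta\ell(y)e^{-\alpha y}\,dy=(\gamma-3)e^\gamma+3+2\gamma+2\gamma^2=\frac32\gamma^2+\sum_{j\ge4}\frac{(j-3)\gamma^j}{j!}>0.\qquad\square$$

## 3. Proof of Theorem 3

Write $F=F_\phi$. By hypothesis,
$$F(W)<\max\phi.\tag{3}$$
The hypotheses and conclusions of the theorem are unchanged when a linear function is added to $\phi$, so (3) persists under this change.

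They are also preserved by *complementation*. This replaces $W(x,y)$ by $1-W(1-x,1-y)$, the function $\phi(t)$ by $\phi(1-t)$, and $(p,q)$ by $(1-q,1-p)$.

### Step 0. Sorting the vertices

Let $X,Y$ be independent and uniform in $[0,1]$, and let $\nu$ be the law of $d_W(X)$. Choose a symmetric Borel function $K$, with values in $[0,1]$, such that
$$K(d_W(X),d_W(Y))=\mathbb E[\,W(X,Y)\mid d_W(X),d_W(Y)\,].$$
By the tower property, $\int K(s,t)\,d\nu(t)=s$ for $\nu$-almost every $s$.

Let $d$ be the nonincreasing rearrangement of $d_W$. The graphon $W^*(x,y)=K(d(x),d(y))$ has degree function $d$, so it is also a maximizer.

It suffices to prove the theorem for $W^*$. Indeed, for the parameters in the theorem, the non-null sets among $A,B,C$ are exactly the degree classes. The block values of $W^*$ are the averages of $W$ over products of degree classes. A block with average $0$ or $1$ is constant, and constancy of the degrees then forces the remaining block to be biregular.

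From now on $W=W^*$. Thus $d$ is nonincreasing, and $W(x,y)$ depends only on $d(x)$ and $d(y)$.

### Step 1. Almost every row is optimal

Write $W_x=W(x,\cdot)$ and $\theta(x)=\phi'(d(x))$. For measurable $N:[0,1]\to[0,1]$, put
$$|N|=\int N,\qquad \Psi(N)=\phi(|N|)+\int N\theta .$$
Let
$$c=\int\Psi(W_x)\,dx=F(W)+\int d(x)\theta(x)\,dx.$$

Take finitely many functions $N_j$ and weights $\alpha_j\ge0$ with $\sum\alpha_j=1$ and $\sum\alpha_j|N_j|=\beta$. Scale the measure of the old vertices by $1-\varepsilon$. For each $j$, add a class of measure $\varepsilon\alpha_j$, joined to the old vertices according to $N_j$. Give every pair of new vertices the value $\beta$.

The resulting graphon has density exactly $\beta$. An old vertex $x$ has degree $(1-\varepsilon)d(x)+\varepsilon\sum\alpha_jN_j(x)$, and the $j$th new class has degree $|N_j|+O(\varepsilon)$. So the derivative of $F$ at $\varepsilon=0$ is $\sum\alpha_j\Psi(N_j)-c$, which must be nonpositive.

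Let $G(t)$ be the supremum of $\sum\alpha_j\Psi(N_j)$ over finite convex combinations with $\sum\alpha_j|N_j|=t$. Then $G$ is bounded and concave on $[0,1]$, and $G(\beta)\le c$. A supporting line at the interior point $\beta$ gives $\Lambda$ such that
$$\Psi(N)\le c+\Lambda(|N|-\beta)\quad\text{for all }N.$$
Taking $N=W_x$ and integrating shows that equality holds for almost every $x$.

Replace $\phi(t)$ by $\phi(t)-\Lambda t/2$, which subtracts $\Lambda|N|$ from $\Psi(N)$. Now almost every row $W_x$ maximizes $\Psi$. This property is also preserved by complementation.

Call $x$ *good* if $W_x$ maximizes $\Psi$ and $|W_x|=d(x)$. Let $S=\{d(x):x\text{ good}\}$. We record five consequences.

**(A)** *For good $x$ and almost every $y$, we have $W(x,y)=1$ if $\theta(x)+\theta(y)>0$, and $W(x,y)=0$ if $\theta(x)+\theta(y)<0$.*

The derivative of $\Psi$ at $W_x$ towards $N$ is $\int(N-W_x)(\theta(x)+\theta)$, and it is nonpositive for every $N$.

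**(B)** *For good $x$, the point $d(x)$ maximizes $t\mapsto\phi(t)-\theta(x)t$ on the interval*
$$\mathcal I(x)=\big[\,|\{\theta>-\theta(x)\}|,\ |\{\theta\ge-\theta(x)\}|\,\big].$$

This follows from (A) by varying the row only on $\{\theta=-\theta(x)\}$.

**(C)** *If $s<t$ lie in $S$, then $\phi$ is at most its chord on $[s,t]$. Hence $\phi'(s)\le\phi[s,t]\le\phi'(t)$. In particular, $S$ has at most one point in $[0,p]$ and at most one in $[q,1]$.*

Evaluate $\Psi$ on convex combinations of two maximizing rows of degrees $s$ and $t$, and use that its second term is linear. This proves assertions (i) and (iii) of the theorem.

**(D)** *The function $\phi'$ is strictly increasing on $S$.*

Suppose that $s<t$ lie in $S$ and $\phi'(s)=\phi'(t)$. The chord in (C) is then tangent at both ends. Strict convexity on $[p,q]$ gives $s\notin[p,q)$ and $t\notin(p,q]$. With (C), this forces $s<p$ and $t>q$, so $s=\min S$ and $t=\max S$.

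Thus $\theta$ is constant almost everywhere. By (A) and $0<\beta<1$, the constant is $0$. Now (B) says that every point of $S$ maximizes $\phi$ on $[0,1]$, contradicting (3).

Call a good vertex $x$ *exceptional* if $d(x)$ is an interior point of $\mathcal I(x)$.

**(E)** *If a good vertex $x$ is not exceptional, then $W_x=\mathbf 1_{[0,d(x)]}$ almost everywhere. If it is exceptional, then $d(x)\notin[p,q]$. There are at most two distinct exceptional rows, and each is a step function with at most two jumps.*

By (D), up to null sets, the superlevel sets of $\theta$ are initial intervals and its level sets are level sets of $d$. With (A) and Step 0, this gives the stated forms of the rows.

If $x$ is exceptional, (B) shows that $\phi$ is at most its tangent on a two-sided neighbourhood of $d(x)$. Strict convexity rules this out for $d(x)\in[p,q]$. By (C), at most two values of $d(x)$ remain.

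### Step 2. There are finitely many degrees

Let $z_0=\sup\{x:d(x)\ge x\}$. Then $d\ge z_0$ on $[0,z_0)$ and $d\le z_0$ on $(z_0,1]$.

Remove from $(p,q)$ the point $z_0$ and the jumps of the exceptional rows. Let $Z$ be one of the finitely many remaining open intervals. Since $Z$ lies on one side of $z_0$,
$$x\in Z\quad\Longrightarrow\quad d(x)\notin Z.\tag{4}$$

Suppose that $Z$ contains two points of the support of $\nu$. Combining two bump functions, choose a smooth $\eta$, compactly supported in $Z$, with $\int\eta\,d\nu=0$ and $\int\eta^2\,d\nu>0$. For every good $x$,
$$\int W(x,y)\eta'(y)\,dy=\eta(d(x)).$$
For a non-exceptional row this is immediate from (E). For an exceptional row both sides vanish.

For small $|\varepsilon|$, give the vertex set the probability measure $(1+\varepsilon\eta'(x))\,dx$. After a change of variables, this defines a graphon $W_\varepsilon$ in which $x$ has degree $d(x)+\varepsilon\eta(d(x))$. By (4), $\eta'(x)\eta(d(x))=0$ for all $x$. So the density of $W_\varepsilon$ is
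$$\beta+2\varepsilon\int\eta\,d\nu+\varepsilon^2\int\eta'(x)\eta(d(x))\,dx=\beta,$$
and
$$F(W_\varepsilon)=\int\phi(t+\varepsilon\eta(t))\,d\nu(t)+\varepsilon\int\eta'(x)\phi(d(x))\,dx .$$
The second derivative at $\varepsilon=0$ is $\int_Z\phi''\eta^2\,d\nu>0$, contradicting maximality.

Together with (C), this shows that $\nu$ has finite support.

### Step 3. The staircase

Let $V_1,\dots,V_r$ be the degree classes, with degrees $d_1>\dots>d_r$. Put $\theta_i=\phi'(d_i)$, and let $W_{ij}$ be the value of $W$ on $V_i\times V_j$. By (D), $\theta_1>\dots>\theta_r$. By (A), $W_{ij}$ is therefore nonincreasing in each index.

If $0<W_{ij}<1$, then $\theta_i+\theta_j=0$ and both classes are exceptional. Hence $d_i,d_j\notin[p,q]$.

Suppose this happens with $i=j$. By complementation we may assume $d_i>q$, so $i=1$ and $\theta_1=0$. By (B), $d_1$ maximizes $\phi$ on $[0,|V_1|]$. Since $\phi'(d_1)=0$ and $\phi$ is concave on $[d_1,1]$, it maximizes $\phi$ on $[0,1]$. By (A), $W$ vanishes outside $V_1^2$, so $\Psi(W_x)=\phi(d(x))$ for almost every $x$. But $\Psi(W_x)$ is almost everywhere constant. Hence $F(W)=\phi(d_1)=\max\phi$, contradicting (3).

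It follows that $r\ge2$, and that only $W_{1r}=W_{r1}$ can lie in $(0,1)$. If it does, then $d_r<p$ and $d_1>q$, which proves assertion (ii).

Now consider a symmetric $n\times n$ zero-one matrix that is nonincreasing in each index and has distinct rows. Its row sums are distinct elements of $\{0,\dots,n\}$, and cannot include both $0$ and $n$. So the matrix is $\mathbf 1_{i+j\le n}$ or $\mathbf 1_{i+j\le n+1}$.

If $W_{1r}\in\{0,1\}$, apply this observation to $(W_{ij})$. Otherwise $\theta_1+\theta_r=0$, so $W_{1j}=1$ for $j<r$ and $W_{rj}=0$ for $j>1$. In that case, apply it to the indices $2,\dots,r-1$. Either way, for some $\sigma\in\{r,r+1\}$,
$$W_{ij}=\mathbf 1_{i+j\le\sigma},\quad\text{except that }W_{1r}=W_{r1}\text{ may lie in }(0,1).\tag{5}$$

Complementation exchanges the two values of $\sigma$. If $r\le3$, arrange that $\sigma=r+1$. Then (5) is a graphon of type $T(h,z,\rho)$ with $0<h\le z<1$ and $0<\rho\le1$, as required.

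### Step 4. There are at most three classes

Suppose $r\ge4$. By complementation, assume that $\sigma=2k+1$ is odd. Then $k\ge2$ and $k+2\le r$, with $k+2=r$ only if $r=4$. Put $x_i=|V_1|+\dots+|V_i|$ and
$$h=x_{k-1},\qquad s=x_k,\qquad t=x_{k+1},\qquad u=d_{k+2}.$$
By (5), $d_k=t$ and $d_{k+1}=s$. Neither is the largest or smallest degree, so (C) gives $p<s<t<q$. Also $u<s$. We now let $s$ and $t$ vary near their present values.

*Case 1: $r\ge5$, or $r=4$ and $W_{14}=1$.* Here $u=h$. Keep all other $x_i$ and all $W_{ij}$ fixed. Only the sizes of $V_k,V_{k+1},V_{k+2}$ and the degrees of $V_k,V_{k+1}$ change. Put $E(t)=-h\phi(t)$.

*Case 2: $r=4$ and $\rho=W_{14}\in(0,1)$.* Here $u=\rho h$, and the largest degree is $v=t+\rho(1-t)<1$. Keep both $u$ and $v$ fixed by setting
$$\rho(t)=\frac{v-t}{1-t},\qquad x_1=h(t)=\frac{u(1-t)}{v-t}.$$
Put $E(t)=h(t)(\phi(v)-\phi(t))$.

In both cases, small variations give valid graphons. Up to additive constants, the objective and half the density are
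$$\Phi(s,t)=E(t)+s\phi(t)+(t-s)\phi(s)-t\phi(u),\qquad \Gamma(s,t)=st-\tfrac12s^2-ut.$$
Both are $C^2$ near the original point. At that point,
$$E'\ge-u\phi'(t),\qquad E''\ge-h\phi''(t).\tag{6}$$
In Case 1 these are equalities. In Case 2 we have $h'=(h-u)/(v-t)>0$ and $h''=2h'/(v-t)$, so
$$E'=(h-u)\phi[t,v]-h\phi'(t),\qquad E''=2h'\big(\phi[t,v]-\phi'(t)\big)-h\phi''(t).$$
Then (6) follows from $\phi[t,v]\ge\phi'(t)$, which holds by (C).

Use the notation $D,\Delta,P,Q$ of Lemma 4. The original point is a local maximum of $\Phi$ on a level curve of $\Gamma$, and $\nabla\Gamma=(\Delta,D)\ne0$. Hence $\nabla\Phi=\mu\nabla\Gamma$ for some $\mu$. The two coordinates give
$$\mu=\phi[s,t]+\phi'(s),$$
$$\mu D=E'+s\phi'(t)+\phi(s)-\phi(u)\ge D\big(\phi'(t)+\phi[u,s]\big).$$
Thus $P\le\phi'(s)-\phi[u,s]$, which is the hypothesis of Lemma 4.

The Lagrangian $\mathcal L=\Phi-\mu\Gamma$ satisfies
$$\mathcal L_{ss}=Q+\Delta\phi''(s),\qquad \mathcal L_{st}=P,\qquad \mathcal L_{tt}=E''+s\phi''(t)\ge(s-h)\phi''(t)>0.$$
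On the tangent vector $(D,-\Delta)$ of the level curve, its Hessian takes the value
$$D\Delta\left[D\left(\phi''(s)+\frac Q\Delta\right)-2P\right]+\Delta^2\mathcal L_{tt}.$$
This is positive by Lemma 4, contradicting the second-order necessary condition for a constrained maximum. Hence $r\le3$, and Theorem 3 is proved. $\square$

## 4. The upper profile

Direct differentiation gives
$$f''(t)=(a+b)(a+b-1)\,t^{a-2}(1-t)^{b-2}(t-p_-)(t-p_+).\tag{7}$$
Here $0\le p_-<p_+\le1$, with $p_-=0$ exactly when $a=1$ and $p_+=1$ exactly when $b=1$. So $f''$ is a polynomial with no non-real roots, and $|f''|$ is log-concave on every interval where it does not vanish.

Put $g(t)=t^{a-1}(1-t)^b$, so that $f(t)=tg(t)$. If $a\ge2$, then $g$ increases strictly on $[0,t_0]$ and decreases strictly on $[t_0,1]$. Also $g''(t_0)<0$, since $(\log g)''<0$. Hence
$$f'(t_0)=g(t_0),\qquad f''(t_0)=t_0g''(t_0)<0,$$
and so $p_-<t_0<p_+$. If $a=1$, then $t_0=p_-=0$. The symmetric statements hold for $t_1$.

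### 4.1 The three middle ranges

Consider the function equal to $g(t_0)t$ on $[0,t_0)$, to $f$ on $[t_0,t_1]$, and to $(1-t)f(t_1)/(1-t_1)$ on $(t_1,1]$. By the facts above, it is a concave majorant of $f$. Jensen's inequality gives the three middle upper bounds.

For $t_0\le\beta\le t_1$, the constant graphon attains the bound. For $a\ge2$ and $t_0^2\le\beta\le t_0$, take the value $t_0^2/\beta$ on a square of side $\beta/t_0$, and $0$ elsewhere. This has density $\beta$ and all its degrees lie in $\{0,t_0\}$, so it attains the bound. The fourth line follows by complementation.

### 4.2 The outer ranges

By complementation, it suffices to treat $a\ge2$ and $0<\beta<t_0^2$.

The function $(g(t_0)t-f(t))/(t-t_0)^2$ extends to a positive continuous function on $[t_0,1]$. Let $\delta>0$ be its minimum, and define
$$\phi(t)=\begin{cases}f(t),&t\le t_0,\\ g(t_0)t-\delta(t-t_0)^2,&t\ge t_0.\end{cases}$$
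Then $\phi\ge f$. By (7), $\phi$ is admissible with interval $(0,p_-)$. Let $W$ be any maximizer of $F_\phi$ at density $\beta$.

We have $\phi(t)\le g(t_0)t$, with equality only at $0$ and $t_0$. So $\hat\phi(\beta)=g(t_0)\beta$. If $W$ attained this value, almost all its non-isolated vertices would have degree $t_0$. These vertices would have total measure $\beta/t_0<t_0$, which is impossible. Thus Theorem 3 applies. Since $p=0$, part (ii) gives $\rho=1$.

Let $v$ be the largest degree of $W$, and let $s<v$ be another degree. Suppose $v>t_0$. The tangent to $\phi$ at $v$ lies strictly above $\phi$ on $[t_0,v)$. Its slope is less than $g(t_0)$, so on $[0,t_0]$ it also lies strictly above $g(t_0)t\ge\phi(t)$. Hence $\phi[s,v]>\phi'(v)$, contradicting Theorem 3(i).

Therefore $v\le t_0<1$. A graphon of type $T(h,z,1)$ with $h>0$ has a degree equal to $1$, so it is $1-W$ that has this type. Thus $W=\Sigma(x,y)$ for some $x,y$, and
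$$F_\phi(W)=F_f(W)=xf(y)+yf(x+y).$$
Since $F_f\le F_\phi$, the two functionals have the same maximum, namely $U_{a,b}(\beta)$. Every maximizer of $F_f$ is then a maximizer of $F_\phi$. This proves the formula in Theorem 1, and part (a).

### 4.3 The transition to the quasi-clique

The following parametrization is valid for all $a,b\ge1$. For $0<\tau<1$, the graphons $\Sigma(x,y)$ of density $\tau^2$ are given by
$$y=\lambda\tau,\qquad x+y=\kappa\tau,\qquad \kappa=\frac{1+\lambda^2}{2\lambda},\qquad 0<\lambda\le1,$$
subject to the feasibility condition $\kappa\tau\le1$. The quasi-clique corresponds to $\lambda=1$. With $\omega=(1+\lambda^2)/2$,
$$F_f(\Sigma(x,y))=\tau^2\big(\omega g(\kappa\tau)+(1-\omega)g(\lambda\tau)\big).$$

Put $\xi=\tau/(1-\tau)$. The ratio of this value to that of the quasi-clique is
$$R_\lambda(\xi)=\omega\kappa^{a-1}\big(1-(\kappa-1)\xi\big)_+^b+(1-\omega)\lambda^{a-1}\big(1+(1-\lambda)\xi\big)^b.\tag{8}$$
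The positive part defines $R_\lambda$ for all $\xi\ge0$, and this function is convex in $\xi$. We also record that
$$\omega\kappa+(1-\omega)\lambda-1=\frac{(1-\lambda)^2(1-2\lambda-\lambda^2)}{4\lambda}.\tag{9}$$

Now let $a\ge2$ and $\tau\le t_0$, and put $\xi_0=t_0/(1-t_0)$. For infeasible $\lambda$ we have $R_\lambda(\xi)=(1-\omega)g(\lambda\tau)/g(\tau)<1$. So the quasi-clique is optimal exactly when $\xi$ belongs to
$$\Xi=\{\xi\in[0,\xi_0]:R_\lambda(\xi)\le1\text{ for all }\lambda\in(0,1]\}.$$
This set is closed and convex. It contains $\xi_0$, because $t_0$ maximizes $g$. It does not contain $0$, because $R_\lambda(0)\ge\kappa/2>1$ for small $\lambda$. It remains to show that it contains points below $\xi_0$.

The function $g$ is concave near $t_0$. Choose $\varepsilon\in(0,1/2)$ so small that $g$ is concave on $[\lambda\tau,\kappa\tau]$ whenever $\lambda\ge1-\varepsilon$ and $t_0-\varepsilon\le\tau\le t_0$. For these parameters (9) is nonpositive. Jensen's inequality and the monotonicity of $g$ on $[0,t_0]$ then give $R_\lambda(\xi)\le1$.

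For $\lambda\le1-\varepsilon$ we have $1-\omega\ge\varepsilon/2$, so
$$g(\tau)R_\lambda(\xi)\le g(t_0)-\frac\varepsilon2\big(g(t_0)-g((1-\varepsilon)t_0)\big).$$
The right side is less than $g(\tau)$ when $\tau$ is close to $t_0$.

Hence $\Xi=[\xi_*,\xi_0]$ with $0<\xi_*<\xi_0$. Taking $\beta_*=(\xi_*/(1+\xi_*))^2$ proves part (b), and completes the proof of Theorem 1. $\square$

## 5. The lower profile

By (7), $\phi=-f$ is admissible with interval $(p_-,p_+)$, and $\hat\phi=0$.

Let $W$ minimize $F_f$ at density $\beta\in(0,1)$. If $F_f(W)=0$, then $W$ would have both isolated and universal vertices on sets of positive measure, which is impossible. So Theorem 3 applies, and gives the structural statement of Theorem 2.

**The formula.** Suppose that $W$ has type $T(h,z,\rho)$. Then $e=\rho h(1-z)$ lies in $[0,z(1-z)]$, a condition equivalent to $z\in J_\beta$. The degree on $C$ is $e/(1-z)$. The degrees on $A\cup B$ lie in $[z,1]$ and have mean $z+e/z$. Jensen's inequality gives $F_f(W)\ge L_{a,b}(\beta)$. If instead $1-W$ has this type, the same argument gives $F_f(W)\ge L_{b,a}(1-\beta)$.

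Conversely, let $z\in J_\beta$. By the two-point description of the convex minorant, there is a step function $\psi:[0,z]\to[z,1]$ with mean $z+e/z$ such that $f\circ\psi$ has mean $\check f_z(z+e/z)$. Make $[0,z]$ a clique and $(z,1]$ independent. For $x\le z<y$, give the pair $(x,y)$ the value $(\psi(x)-z)/(1-z)$.

This graphon has degree $\psi(x)$ on $[0,z]$, degree $e/(1-z)$ elsewhere, and density $\beta$. Thus $i(S_{a,b},\beta)\le L_{a,b}(\beta)$. Complementation gives $i(S_{a,b},\beta)\le L_{b,a}(1-\beta)$, which proves the formula.

**Part (a).** Suppose $h<z$, and let $\zeta$ be the middle degree of $W$. Whether $W$ or $1-W$ has type $T(h,z,\rho)$, the graphon $W$ has a clique of measure $\zeta$ and an independent set of measure $1-\zeta$. By Theorem 3(iii),
$$\beta\ge\zeta^2>p_-^2,\qquad 1-\beta\ge(1-\zeta)^2>(1-p_+)^2.$$

**Part (c).** Suppose that $a\ge2$ and that $0$ is a degree of $W$. The largest degree $v$ then lies in $(0,1)$, and Theorem 3(i) gives
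$$0=\phi'(0)\le\phi[0,v]=-f(v)/v<0,$$
a contradiction. So for $a\ge2$, a minimizer has no isolated vertices. Symmetrically, for $b\ge2$ it has no universal vertices.

If $\rho=1$, then $W$ has vertices of one of these two kinds. Hence $\rho<1$ when $a,b\ge2$.

**Part (b).** Since $b=1$, we have $p_+=1$, and Theorem 3(ii) gives $\rho=1$. Since $a\ge2$, a minimizer has no isolated vertices. So $W$ itself has type $T(h,z,1)$, and it is not a quasi-clique. Evaluating $F_f$ on this family gives the stated formula.

To compare with the quasi-star, pass to complements. Apply (8) with exponents $(1,a)$ in place of $(a,b)$, and with $\tau^2=1-\beta$. The quasi-star fails to be optimal exactly when $R_\lambda(\xi)<1$ for some $\lambda$ with $\kappa\tau<1$. We may require $\kappa\tau<1$ because every minimizer has $h>0$. This is an open condition on $\beta$.

Here $R_\lambda(0)=1$. By convexity, the condition persists when $\tau$ decreases, that is, when $\beta$ increases. It holds for $\beta$ near $1$, since (9) gives
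$$R_{\lambda}'(0)=-a\big(\omega\kappa+(1-\omega)\lambda-1\big)<0\quad\text{at }\lambda=1/4.$$
It fails for $\beta\le p_-^2$, by part (a). It therefore holds exactly on an interval $(\gamma_a,1)$ with $0<\gamma_a<1$.

**Part (d).** Let $a=b=2$ and $\beta=1/2$, and suppose $h=z$. The complement of a minimizer is again a minimizer, and the complement of type $T(z,z,\rho)$ is type $T(1-z,1-z,1-\rho)$. So we may assume that $W$ has type $T(z,z,\rho)$ with $1/2\le z\le1/\sqrt2$. Its largest degree is
$$z+\frac ez=\frac z2+\frac1{4z}\le\frac34<\frac12+\frac1{2\sqrt3}=p_+ .$$
This contradicts part (c) and Theorem 3(ii), and completes the proof of Theorem 2. $\square$
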